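\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\operatorname{\mathsf P}}
\newcommand{\E}{\operatorname{\mathsf E}}
\newcommand{\R}{\mathbb R}
\newcommand{\rr}{\mathsf r}
\newcommand{\sS}{\mathsf S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\vp}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ii}[1]{\operatorname{I}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mes}{\operatorname{mes}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Disintegration of random vectors]{Optimal $(d+1)$-value zero-mean disintegration of random vectors}
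\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pinelis attached to each zero-mean real random variable $X$ a random set of at most two points, given which $X$ remains zero-mean. The set is a function of $X$, apart from randomization at the atoms. We prove that the same can be done for every zero-mean random vector in $\R^d$, with sets of at most $d+1$ points; this number cannot be lowered. Integrability can be dropped as well: such a disintegration exists if and only if the positive and negative parts of every linear form in $X$ have equal, possibly infinite, means. If $X$ is zero-mean and has a density, then for each of a family of symmetry criteria an exactly optimal disintegration is shown to exist that uses no randomization; for $d=1$ it is that of Pinelis. Examples show that the density cannot be dispensed with here, and that in the plane no single disintegration need be optimal for all the criteria. Bounds for self-normalized sums of asymmetric random vectors follow.
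\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Efron \cite{efron} bounded the tails of the self-normalized sum of independent symmetric random variables (r.v.'s) $X_i$ by conditioning on the sets $\{X_i,-X_i\}$. Pinelis \cite{pin} found a replacement for these sets that needs no symmetry. Let $X$ be a zero-mean real r.v., non-atomic for simplicity, and put
\begin{equation}\label{eq:G}
G(x):=\E|X|\ii{X\text{ lies between $0$ and $x$}}.
\end{equation}
His \emph{reciprocating function} $\rr$ sends $x$ to a point on the other side of $0$ with $G(\rr(x))=G(x)$. The main theorem of \cite{pin}, Theorem~2.2 there, says that the conditional law of $X$ given $\{X,\rr(X)\}$ is the zero-mean law on this set. Atoms are handled with an auxiliary uniform r.v. It is also shown in \cite[Subsection~3.3]{pin} that this disintegration is the most symmetric one, by many criteria at once. The construction relies on the order of the line and on there being only two directions.

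For random vectors, the corresponding statement about \emph{distributions} is classical. A zero-mean law on $\R^d$ is a mixture of zero-mean laws on affinely independent sets; see von Weizs\"acker and Winkler \cite{ww} and Winkler \cite{winkler}, and \cite{ciosmak,hkw} for recent work on these extreme points. But in such a mixture an observed value $x$ may belong to many of the sets, so that the set cannot be recovered from the data. In the other direction, Lyapunov's convexity theorem and its extension \cite{dww} cut a non-atomic law into zero-mean pieces without randomization, but these pieces have positive probability and so are uncountable. The same holds for the decompositions of zero-mean vector functions by Ber, Borst, Borst and Sukochev \cite{bbbs}. On the line, related non-randomized structures are the backward Monge martingale transports of Nutz, Wang and Zhang \cite{nwz} and the negative assortative pairings of Kolotilin, Corrao and Wolitzky \cite{kcw}.

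Theorem~\ref{th:main} below provides both properties at once, in every dimension: the sets have at most $d+1$ points, and they are determined by the observation except at atoms. Its hypothesis is necessary as well as sufficient. The main step is a form of Lyapunov's theorem with finite pieces (Proposition~\ref{prop:blocks}). As in \cite{bbbs}, Carath\'eodory's and Lyapunov's theorems are combined with an exhaustion argument. The finite pieces come from sweeping out neighborhoods of the vertices of a simplex at suitably matched speeds.

One would further like the disintegration to be most symmetric, for every law and by all criteria simultaneously, as it is on the line. For $d=2$ we show that this is false on both counts (Examples~\ref{ex:pent} and~\ref{ex:normal}). What is true is that for every law the optimum can be approached without randomization off the atoms (Proposition~\ref{prop:dense}), and that for laws with a density it is attained without randomization (Theorem~\ref{th:opt}). The variational problem here involves a mean-independence constraint, as in the vector quantile regression of Carlier, Chernozhukov and Galichon \cite{ccg}; from them we take the use of Koml\'os's theorem for dual attainment. The other essential tool is a theorem of Caravenna and Daneri \cite{cd} on faces of convex functions. In contrast with \cite{pin}, we obtain no closed formula for the sets when $d\ge2$, and they are not unique in general.

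\section{Statements of main results on disintegration}

\subsection{Disintegration of one random vector}

By a \emph{simplex} we shall mean an affinely independent set $s\subset\R^d$ that has $0$ in the relative interior of its convex hull. It has at most $d+1$ points and carries exactly one zero-mean law $p_s$, whose weights $p_s(v)$, $v\in s$, are positive. The set $\cS$ of all simplices, with the Hausdorff metric, is $\sigma$-compact, and $s\mapsto p_s$ is weakly continuous.

A \emph{disintegration} of a random vector $X$ in $\R^d$ is a random element $S$ of $\cS$, possibly on an extended probability space, such that the conditional law of $X$ given $S$ is $p_S$. It is \emph{non-randomized} if $S$ is almost surely (a.s.) a Borel function of $X$. Call $X$ \emph{balanced} if
\begin{equation}\label{eq:bal}
\E\ip aX^+=\E\ip{-a}X^+\in[0,\infty]\quad\text{for all }a\in\R^d.
\end{equation}
For integrable $X$ this means $\E X=0$. Every shift of a standard Cauchy vector is balanced, too. Throughout, $U$ is uniform on $[0,1]$ and independent of $X$.

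\begin{theorem}\label{th:main}
For any random vector $X$ in $\R^d$, the following are equivalent:
\begin{enumerate}[(I)]
\item $X$ is balanced;
\item $X$ has a disintegration;
\item there is a Borel function $\sS\colon\R^d\times[0,1]\to\cS$ such that $x\in\sS(x,u)$ for all $(x,u)$, the set $\sS(x,u)$ does not depend on $u$ unless $\P(X=x)>0$, and for $S:=\sS(X,U)$ and all Borel $g\colon\R^d\times\cS\to[0,\infty]$
\begin{equation}\label{eq:main}
\E g(X,S)=\E\sum_{v\in S}p_S(v)\,g(v,S).
\end{equation}
\end{enumerate}
\end{theorem}

For $d=1$ one has $\sS(x,u)=\{x,\rr(x,u)\}$ for some function $\rr$, and \eqref{eq:main} is the identity of \cite[Theorem~2.2]{pin} for that function.

If $X$ is non-atomic, we write $\sS(x)$ for $\sS(x,u)$. Taking $g(x,s)=\ii{\sS(x)\ne s}$ shows that a.s.\ $\sS(v)=\sS(X)$ for all $v\in\sS(X)$. So the sets $\sS(x)$ \emph{partition} a set of full measure, and any one point of such a set determines the others.

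\subsection{The most symmetric disintegration}

A two-point zero-mean law on $\R$ is symmetric exactly when its two points have the same size. We measure symmetry in $\R^d$ in this spirit. Let
\begin{equation}\label{eq:crit}
\begin{gathered}
\phi\colon\R^d\to\R\text{ be convex, with $\phi(x)>\phi(0)=0$ for $x\ne0$};\\
\Psi\colon\R\to\R\text{ be strictly convex}.
\end{gathered}
\end{equation}
By Jensen's inequality, $\E\Psi\big(\E(\phi(X)\,|\,S)\big)\le\E\Psi(\phi(X))$, with equality (for finite values) if and only if the ``size'' $\phi$ is a.s.\ constant on $S$. We therefore wish to maximize the left-hand side. For $\phi=|\cdot|$ and $\Psi(t)=t^2$, this amounts to minimizing $\E\operatorname{Var}(|X|\,|\,S)$.

\begin{theorem}\label{th:opt}
Let $X$ be a zero-mean random vector in $\R^d$ with a density. Let $\phi,\Psi$ be as in \eqref{eq:crit}, with $\phi(X)$ and $\Psi(\phi(X))$ integrable. Then $X$ has a non-randomized disintegration $S$ such that
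\begin{equation}\label{eq:opt}
\E\Psi\big(\E(\phi(X)\,|\,\cG)\big)\le\E\Psi\big(\E(\phi(X)\,|\,S)\big)
\end{equation}
for every $\sigma$-algebra $\cG$, on any extension of the probability space, with $\E(X\,|\,\cG)=0$. Equality holds if and only if $\E(\phi(X)\,|\,\cG)=\E(\phi(X)\,|\,S)$ a.s.

If $d=1$, then $S=\{X,\rr(X)\}$ a.s., where $\rr$ is the reciprocating function of \cite{pin}.
\end{theorem}

With $\phi=|\cdot|$ and $\Psi(t)=\sqrt{1+t^2}$, the theorem applies to every zero-mean law with a density.

\subsection{Several independent random vectors and self-normalized sums}

Let $X_1,\dots,X_n$ be independent balanced random vectors in $\R^d$. Let $S_i:=\sS_i(X_i,U_i)$ be given by Theorem~\ref{th:main}, with uniform $U_i$'s independent of one another and of the $X_i$'s. Let $\bar v_i$ be the arithmetic mean of the points of $S_i$, and put
\[
V:=\frac12\sum_{i=1}^n\sum_{v\in S_i}(v-\bar v_i)(v-\bar v_i)^{\mathsf T},\qquad T:=V^{-1/2}(X_1+\dots+X_n),
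\]
using the pseudo-inverse if $V$ is singular. For $d=1$, $T$ is the statistic $S_W$ of \cite[Corollary~2.5]{pin}. If $S_i=\{X_i,-X_i\}$, then $V=\sum_iX_iX_i^{\mathsf T}$, the usual normalizer in Hotelling-type statistics.

\begin{corollary}\label{cor:sum}
For all $a\in\R^d$ and $y\ge d$,
\[
\E e^{\ip aT}\le e^{|a|^2/2}\quad\text{and}\quad\P(|T|^2\ge y)\le(y/d)^{d/2}e^{-(y-d)/2}.
\]
If $|a|=1$, then also $\P(\ip aT\ge x)\le 5!\,(e/5)^5\,\P(Z\ge x)$ for all real $x$, where $Z$ is standard normal.
\end{corollary}

\section{Statements of related results, with discussion}

\subsection{Lyapunov's theorem with finite pieces}\label{sub:blocks}

Let $m$ be a finite non-atomic measure on a standard Borel space $\Omega$, and let $f\colon\Omega\to\R^d$ be Borel. Say that $f$ is \emph{balanced on} a Borel set $A$ if $\int_A\ip af^+\,\dd m$ is an even function of $a\in\R^d$.

A set $B\subseteq\Omega$ is a \emph{block} if, for some $k\in\{0,\dots,d\}$ and $\delta>0$, it is the disjoint union of the ranges of Borel injections $\omega_0,\dots,\omega_k\colon(0,\delta)\to\Omega$, and there are positive Borel functions $w_0,\dots,w_k$ on $(0,\delta)$ such that
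\begin{enumerate}[(a)]
\item $\omega_i$ carries $w_i(t)\,\dd t$ to the restriction of $m$ to the range of $\omega_i$;
\item for almost every $t$, the vectors $f(\omega_0(t)),\dots,f(\omega_k(t))$ are affinely independent and $\sum_iw_i(t)f(\omega_i(t))=0$.
\end{enumerate}
Thus a block has positive measure and splits into the sets $\{\omega_0(t),\dots,\omega_k(t)\}$, on almost each of which $f$ has conditional mean zero.

\begin{proposition}\label{prop:blocks}
If $f$ is balanced on $A$, then $A$ is, up to a null set, a countable disjoint union of blocks.
\end{proposition}

For instance, let $\xi$ be a non-atomic real r.v.\ with $\E|\xi|^d<\infty$, and take $f(x)=(x^j-\E\xi^j)_{j=1}^d$. Then almost all of $\R$ is partitioned into sets of at most $d+1$ points, given which $\xi$ keeps all of its first $d$ moments.

\subsection{Optimality properties}

Call a r.v.\ $M$, defined jointly with $X$, \emph{admissible} if $\E(X\,|\,M)=0$ and $\E(\phi(X)\,|\,M)=M$. If $\E(X\,|\,\cG)=0$, then $\E(\phi(X)\,|\,\cG)$ is admissible. For $t>0$ and $c\in\R^d$, let
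\[
\Sigma(t,c):=\{x\in\R^d\colon\phi(x)=t+\ip cx\}.
\]
For $\phi=|\cdot|^2$ these surfaces are the spheres enclosing the origin. A \emph{ray} is a set $\{rx\colon r>0\}$ with $x\ne0$.

\begin{proposition}\label{prop:tau}
Under the assumptions of Theorem~\ref{th:opt}, the maximum of $\E\Psi(M)$ over admissible $M$ is attained, and there is a Borel function $\tau$ such that every maximizer equals $\tau(X)$ a.s. Moreover:
\begin{enumerate}[(i)]
\item on a set of full measure, $\tau$ is positive and nondecreasing along each ray;
\item for almost every value $t$ of $\tau(X)$, the conditional law $\mu_t$ of $X$ given $\tau(X)=t$ is carried by a surface $\Sigma(t,c_t)$;
\item for almost every such $t$, the law $\mu_t$ is either non-atomic or a two-point law.
\end{enumerate}
\end{proposition}

Without a density, one still has the following.

\begin{proposition}\label{prop:dense}
Let $X$ be balanced. The laws of the sets $\sS(X,U)$, with $\sS$ as in Theorem~\ref{th:main}(III), are weakly dense among the laws of all disintegrations $S$ of $X$. Hence, for each lower semicontinuous $\kappa\colon\cS\to[0,\infty]$, the supremum of $\E\kappa(S)$ is the same over the two classes.
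\end{proposition}

\subsection{Sharpness of the conditions}

The number $d+1$ cannot be lowered, even for smooth densities. Indeed, suppose that $X$ is zero-mean and lies within a small enough distance of a simplex with $d+1$ points. Then every simplex in the support of $X$ has a point near each of them.

Randomization at atoms cannot be avoided. Let $\zeta$ be uniform on the fifth roots of unity in $\mathbb C=\R^2$. A non-randomized disintegration would split these roots into sets of at most three points, each with sum zero. No such set exists, because $1+z+\dots+z^4$ is irreducible over $\mathbb Q$.

The dimension must be finite. Let $\xi$ be uniform on $[0,1]$, and let $X$ be the vector in $\ell^2$ with coordinates $2^{-j}(\xi^j-\frac1{j+1})$, $j\ge1$. If $\E(X\,|\,\cG)=0$, then the conditional moments of $\xi$ are the unconditional ones, and so $X$ is independent of $\cG$.

\begin{example}[The density in Theorem~\ref{th:opt} is needed]\label{ex:pent}
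Let $R$ be uniform on $[1,2]$ and independent of the above $\zeta$. For a real Borel function $\theta$, let $X:=Re^{i\theta(R)}\zeta$, and take $\phi=|\cdot|$. Then $X$ is non-atomic and zero-mean. Disintegrating $X$ conditionally on $R$, with randomization, attains the Jensen bound $\E\Psi(R)$. So $R$ must be a function of any optimal $S$. If this $S$ were non-randomized, then conditioning on $R$ would give a non-randomized disintegration of $\zeta$, which is impossible.

This law can come very close to having a density. Let $\beta_j$ be the binary digits of $R-1$, and let $\theta(R):=\sum_{j\ge1}\beta_{2^j}2^{-j}$. Fixing the first $n$ digits of both $R-1$ and $\theta(R)$ fixes at least $2n-\log_2n$ of the $\beta_j$'s. Hence each disc of radius $r\le\frac12$ has probability $O(r^2\ln\frac1r)$. In particular, the law of $X$ vanishes on all sets of Hausdorff dimension less than~$2$.
\end{example}

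\begin{example}[No disintegration is optimal for all $\phi$]\label{ex:normal}
Let $X$ be standard normal in $\R^2$ and $\Psi(t)=t^2$. Let $\phi_1(x)=x_1^2+x_2^2$, $\phi_2(x)=x_1^2+2x_2^2$, and let $\phi_3$ be the gauge of an equilateral triangle centered at $0$. The Jensen bound is attained for $\phi_1$ and $\phi_2$ by $\{X,-X\}$, and for $\phi_3$ by the orbit of $X$ under rotation through $2\pi/3$. So a disintegration $S$ optimal for all three would make each $\phi_j$ constant on $S$. Constancy of $\phi_1$ and $\phi_2$ confines $S$ to the vertices of a rectangle centered at $0$, which forces $S=\{X,-X\}$. But $\phi_3(X)\ne\phi_3(-X)$ a.s.
\end{example}

\section{Proofs}

We shall use the following known results; $\mes$ denotes Lebesgue measure.

\begin{enumerate}[(A)]
\item \emph{Lyapunov; Dvoretzky, Wald and Wolfowitz} \cite{dww}. Let $m$ be finite and non-atomic, let $F$ be an integrable function with values in $\R^N$, and let $g_0,\dots,g_n\ge0$ be measurable with sum $1$. Then there is a measurable partition $B_0,\dots,B_n$ with $\int_{B_j}F\,\dd m=\int g_jF\,\dd m$ for all $j$.

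\item \emph{Facts on standard Borel spaces} \cite[15.2, 17.41, 18.1, 18.18]{kechris}. A Borel injection has a Borel range and a Borel inverse. A non-atomic probability measure is Borel isomorphic to Lebesgue measure on $(0,1)$. A Borel set in a product has a universally measurable selector over its projection, and a Borel one if its sections are $\sigma$-compact.

\item \emph{Strassen} \cite{strassen}. Suppose that laws $\alpha,\rho$ on $\R^n$ have finite means and $\int\psi\,\dd\alpha\le\int\psi\,\dd\rho$ for all convex Lipschitz $\psi$. Then there are random vectors $Y_0,Y$ with laws $\alpha,\rho$ and $\E(Y\,|\,Y_0)=Y_0$.

\item \emph{Koml\'os} \cite{komlos}. A bounded sequence in $L^1$ has a subsequence whose Ces\`aro means converge almost everywhere (a.e.).

\item \emph{Caravenna and Daneri} \cite{cd}. Let $F\colon\R^n\to\R$ be convex, and let $\Gamma_q:=\{z\colon\nabla F(z)\text{ exists and equals }q\}$. The conditional measures of Lebesgue measure on the convex sets $\Gamma_q$ are equivalent to the Hausdorff measures $\mathcal H^{\dim\Gamma_q}$ on them. (In \cite{cd} this is phrased for the faces of the graph of $F$.) Consequently, a bounded Borel set $A$ with $\mathcal H^{\dim\Gamma_q}(A\cap\Gamma_q)=0$ for every nonempty $\Gamma_q$ is Lebesgue-null.
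\end{enumerate}

\subsection{Proofs of propositions}

Let $\Omega,m,f$ be as in Subsection~\ref{sub:blocks}. The first lemma is in the spirit of the L\'evy--Steinitz rearrangement theorem.

\begin{lemma}\label{lem:trunc}
If $f$ is balanced on $A$, then there is a Borel set $B\subseteq A$ on which $f$ is bounded, with $\int_Bf\,\dd m=0$ and $m(B)\ge m(A)/6$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the set of the vectors $\int_Agf\,\dd m$, where $g\colon A\to[0,1]$ is Borel and $f$ is bounded on $\{g>0\}$. This set is convex, and its support function $a\mapsto\int_A\ip af^+\,\dd m$ is even. So its closure $\bar{\mathcal Z}$ is symmetric about $0$. Hence $\frac12\bar{\mathcal Z}$ lies in the relative interior of $\bar{\mathcal Z}$, and thus in $\mathcal Z$.

Take a Borel set $C\subseteq A$ with $f$ bounded on $C$ and $m(C)\ge m(A)/2$. Then $-\frac12\int_Cf\,\dd m=\int_Agf\,\dd m$ for some $g$ as above. The function $g_1:=(\operatorname I_C+2g)/3$ takes values in $[0,1]$, with $\int_Ag_1f\,\dd m=0$ and $\int_Ag_1\,\dd m\ge m(A)/6$. Apply (A) on the set $\{g_1>0\}$ to the weights $1-g_1$, $g_1$ and $F=(1,f)$.
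\end{proof}

A simplex that lies merely in the support of a law may be destroyed by perturbing its points within that support. The next lemma finds one that can be perturbed within its own span.

\begin{lemma}\label{lem:simplex}
For any zero-mean law $\eta$ on $\R^d$, there is a simplex $s$ contained in the support of the restriction of $\eta$ to the linear span of $s$.
\end{lemma}

\begin{proof}
If $\eta(\{0\})>0$, take $s=\{0\}$. Otherwise, let $\xi_0,\xi_1,\dots$ and $\xi_0',\xi_1',\dots$ be independent with law $\eta$.

Relative to the span of $\supp\eta$, the origin is interior to the convex hull of $\supp\eta$. So it is interior to the hull of finitely many points of $\supp\eta$, and this persists under small perturbations within that span. Thus, for some $N$, the hull of $\xi_0,\dots,\xi_N$ contains $0$ with positive probability. A minimal subfamily whose hull contains $0$ is a simplex, by Carath\'eodory's theorem. So for some $k\in\{1,\dots,d\}$ we have $q:=\P(\xi\in Q)>0$, where $\xi:=(\xi_0,\dots,\xi_k)$ and $Q$ is the set of $(k+1)$-tuples that list the distinct points of a simplex.

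Consider the $2^{k+1}$ tuples obtained by choosing $\xi_i$ or $\xi_i'$ in place $i$. By $k+1$ applications of the Cauchy--Schwarz inequality, all of them lie in $Q$ with probability at least $q^{2^{k+1}}$. The span of a tuple in $Q$ equals the span of any $k$ of its entries. Changing one entry at a time, we see that on this event $\xi$ and $\xi'$ have the same span. By Fubini's theorem, there is a nonrandom $k$-dimensional subspace $L$ with $\P(\xi\in Q\cap L^{k+1})>0$. Therefore $Q$ contains a tuple with all entries in the support of $\eta|_L$. Its span is $L$.
\end{proof}

\begin{lemma}\label{lem:block}
If $m(A)>0$, $f$ is bounded on $A$, and $\int_Af\,\dd m=0$, then $A$ contains a block.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:simplex} to the law of $f$ under the normalized restriction of $m$ to $A$. We get a simplex $\{v_0,\dots,v_k\}$ with span $L$ and weights $p_0,\dots,p_k$. If $k=0$, then $A\cap\{f=0\}$ is a block, by (B).

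Let $k\ge1$. Identify $L$ with $\R^k$ so that $p_1v_1,\dots,p_kv_k$ is the standard basis. Then $p_0v_0=-\mathbf 1$, where $\mathbf 1:=(1,\dots,1)$. Let $\|\cdot\|$ be the maximum norm, and put
\[
A_i:=\{\omega\in A\colon f(\omega)\in L,\ \|p_if(\omega)-p_iv_i\|\le\vp\}.
\]
These sets have positive measure. Take $\vp\in(0,\frac1{8k}]$ so small that they are disjoint and that $f(\omega_0),\dots,f(\omega_k)$ are affinely independent whenever $\omega_i\in A_i$ for all $i$.

By (B), there are Borel bijections $\gamma_i\colon(0,a_i)\to A_i$, with $a_i:=m(A_i)/p_i$, that carry $p_i\,\dd u$ to $m|_{A_i}$. Let $h_i:=p_if\circ\gamma_i$ on $(0,a_i)$ and $h_i:=p_iv_i$ elsewhere on $\R$. Put
\[
H_i(u):=\int_0^uh_i,\qquad\Phi(u_1,\dots,u_k):=H_1(u_1)+\dots+H_k(u_k).
\]
The map $\Phi-\mathrm{id}$ is Lipschitz with constant $k\vp\le\frac18$. By the contraction principle, $\Phi$ is a bijection of $\R^k$. Define
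\[
\sigma(t)=(\sigma_1(t),\dots,\sigma_k(t)):=\Phi^{-1}(-H_0(t)),\qquad\sigma_0(t):=t.
\]
Then $\sigma(0)=0$ and $\sum_{i=0}^kH_i(\sigma_i(t))=0$ for all $t$.

For $r>0$ and $\Delta:=\sigma(t+r)-\sigma(t)$, we have
\[
\|\Delta-r\mathbf 1\|\le k\vp\|\Delta\|+\vp r\le\tfrac18\big(\|\Delta-r\mathbf 1\|+2r\big),
\]
so that $\|\Delta-r\mathbf 1\|\le\frac27r$. Thus each $\sigma_i$ is increasing and bi-Lipschitz. By a change of variables, $H_i(\sigma_i(t))=\int_0^t(h_i\circ\sigma_i)\,\sigma_i'$. Therefore
\[
\sum_{i=0}^k\sigma_i'(t)\,h_i(\sigma_i(t))=0\quad\text{for a.e. }t.
\]
Choose $\delta>0$ with $\sigma_i(\delta)\le a_i$ for all $i$. Then $\omega_i:=\gamma_i\circ\sigma_i$ and $w_i:=p_i\sigma_i'$ (redefined as $p_i$ where $\sigma_i'$ does not exist) satisfy (a) and (b) on $(0,\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Removing a set on which $f$ is bounded and has integral zero leaves $f$ balanced on the rest. So repeated use of Lemma~\ref{lem:trunc} splits almost all of $A$ into countably many such sets, and we may assume that $A$ is one of them. Take a maximal family of disjoint blocks in $A$. It is countable, since blocks have positive measure. The integral of $f$ over each block is zero, hence so is the integral over the remainder. By Lemma~\ref{lem:block} and maximality, the remainder is null.
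\end{proof}

Given a random vector $X$, let $\mathrm{At}$ be the set of its atoms, and consider
\begin{equation}\label{eq:Omega}
\Omega:=\R^d\times[0,1],\quad m:=\text{the law of }\big(X,U\ii{X\in\mathrm{At}}\big),\quad f(x,u):=x.
\end{equation}
This measure $m$ is non-atomic, and $f$ is balanced on $\Omega$ if and only if $X$ is balanced.

\begin{lemma}\label{lem:S}
In the setting \eqref{eq:Omega}, any partition of almost all of $\Omega$ into blocks yields a function $\sS$ as in Theorem~\ref{th:main}(III). On each block, the corresponding simplex a.e.\ consists of values taken by $f$ on that block.
\end{lemma}

\begin{proof}
In each block, for each $t$ satisfying (b), put
\[
\hat S(\omega_i(t)):=s_t:=\{f(\omega_0(t)),\dots,f(\omega_k(t))\},\qquad i=0,\dots,k.
\]
At all other points put $\hat S(x,u):=\{x,-x\}$. By (B), $\hat S$ is Borel. By (b), $s_t\in\cS$ and $p_{s_t}(f(\omega_i(t)))=w_i(t)/\sum_jw_j(t)$. So, by (a), the integrals of $g(f,\hat S)$ and of $\sum_{v\in\hat S}p_{\hat S}(v)g(v,\hat S)$ over the block both equal
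\[
\int_0^\delta\sum_iw_i(t)\,g\big(f(\omega_i(t)),s_t\big)\,\dd t.
\]
Summing over the blocks gives \eqref{eq:main} for $\sS(x,u):=\hat S(x,u\ii{x\in\mathrm{At}})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Let $S$ be a disintegration of $X$, and let $\vp>0$. For $s\in\cS$, the origin is not in the convex hull of any proper subset of $s$. So $s$ has a bounded open neighborhood $O_s\subset\R^d$ such that every simplex contained in $O_s$ is within Hausdorff distance $\vp$ of $s$. The sets $\{s'\colon s'\subset O_s\}$ form an open cover of the separable space $\cS$. Hence there are simplices $s_1,\dots,s_n$ and disjoint Borel sets $\cS_j\subseteq\{s'\colon s'\subset O_{s_j}\}$ with $\sum_j\P(S\in\cS_j)>1-\vp$.

In the setting \eqref{eq:Omega}, let $g_j(x,u):=\P(S\in\cS_j\,|\,X=x)$ and $g_0:=1-\sum_{j\ge1}g_j$. For $j\ge1$, the function $g_j$ vanishes a.e.\ off $\{f\in O_{s_j}\}$, and $\int g_jf\,\dd m=0$. Apply (A) on $\bigcup_j\{f\in O_{s_j}\}$, with $F$ made up of $1$, $f$ and the indicators $\ii{f\notin O_{s_j}}$. After discarding null sets, we obtain disjoint sets $B_j\subseteq\{f\in O_{s_j}\}$ with $m(B_j)=\P(S\in\cS_j)$ and $\int_{B_j}f\,\dd m=0$.

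The function $f$ is balanced on each $B_j$ and on the complement of their union. Split these $n+1$ sets into blocks and apply Lemma~\ref{lem:S}. The resulting simplex is within $\vp$ of $s_j$ a.e.\ on $B_j$, as is $S$ on $\{S\in\cS_j\}$. So the two laws are within Prokhorov distance $2\vp$. The statement on $\kappa$ follows by the portmanteau theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tau}]
Every admissible $M$ has mean $\E\phi(X)$. So, subtracting an affine function, we may assume that $\Psi\ge0$. Let $Y:=(X,\phi(X))$, with law $\rho$ on $\R^{d+1}$. Then $M$ is admissible if and only if $\E(Y\,|\,M)=(0,M)$. We call $\{0\}\times\R$ the \emph{axis}.

\smallskip\emph{Step 1: the position of $M$.}
For $x\ne0$, the ratio $\phi(rx)/r$ is nondecreasing in $r>0$. So $(\phi(rx)-t)/r$ is strictly increasing if $t>0$. Hence $\Sigma(t,c)$ meets each ray at most once; also, it does not contain $0$. Since $X$ has a density, it follows that $\rho$ vanishes on every hyperplane, vertical or not, through a point $(0,t)$ with $t>0$.

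Let $D$ be the interior of the convex hull of $\supp\rho$. A supporting hyperplane of this hull through $\E Y=(0,\E\phi(X))$ would carry $\rho$. So $\E Y\in D$, and $J:=\{t\colon(0,t)\in D\}$ is a nonempty open interval in $(0,\infty)$.

An admissible $M$ is a.s.\ positive and lies in the closure of $J$. If $\P(M=t)>0$ for an endpoint $t$ of $J$, then on $\{M=t\}$ the vector $Y$ lies a.s.\ in a supporting hyperplane through $(0,t)$, which is impossible. Thus $M\in J$ a.s.

\smallskip\emph{Step 2: duality.}
Let $W(t):=1+|t|+\Psi(t)$, and let $\mathcal C$ be the space of continuous functions $g$ on $\R$ with $g/W$ bounded. For $g\in\mathcal C$ put
\[
N(g):=\inf\big\{\E\psi(Y)\colon\psi\colon\R^{d+1}\to\R\text{ is convex and }\psi(0,\cdot)\ge g\big\}.
\]
If $g\le CW$ with $C\ge0$, then $g(\E\phi(X))\le N(g)\le C\E W(\phi(X))$. So $N$ is finite, and it is sublinear. By the Hahn--Banach theorem, there is a linear functional $\Lambda\le N$ on $\mathcal C$ with $\Lambda(\Psi)=N(\Psi)$. It is positive, because $N(g)\le0$ for $g\le0$, and $\Lambda(1)=1$.

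Suppose that $CW\ge g_n\downarrow0$, with $g_n\in\mathcal C$. For any $\vp,K>0$, Dini's theorem gives $g_n\le\vp+(2CW-K)^+$ for large $n$. The right-hand side is convex, so $\lim\Lambda(g_n)\le\vp+\E(2CW(\phi(X))-K)^+$. Thus $\Lambda(g_n)\to0$. By the Daniell--Stone theorem, $\Lambda$ is integration against a law $\alpha$ on $\R$. For convex Lipschitz $\psi$,
\[
\int\psi(0,t)\,\alpha(\dd t)\le N(\psi(0,\cdot))\le\E\psi(Y).
\]
So (C) yields an admissible $M$ with $\E\Psi(M)=N(\Psi)$.

Next, let $(\psi_n)$ be a minimizing sequence for $N(\Psi)$. The convex function $x\mapsto\inf_y\psi_n(x,y)$ is nowhere $+\infty$ and is nonnegative at $0$, so it has a subgradient $b_n$ at $0$. Subtracting $\ip{b_n}x$ from $\psi_n$ changes neither $\E\psi_n(Y)$ nor $\psi_n(0,\cdot)$, and makes $\psi_n\ge0$. By (D), after passing to Ces\`aro means of a subsequence, we may also assume that $\psi_n$ converges $\rho$-a.e.

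The function $\psi:=\limsup\psi_n\colon\R^{d+1}\to[0,\infty]$ is convex and Borel. It satisfies $\psi(0,\cdot)\ge\Psi$ and, by Fatou's lemma, $\E\psi(Y)\le N(\Psi)$. The convex set $\{\psi<\infty\}$ carries $\rho$ and hence contains $D$. So $\psi$ has a supporting affine function at each point of $D$. By Step~1, every admissible $M$ then satisfies
\begin{equation}\label{eq:chain}
\E\Psi(M)\le\E\psi(0,M)\le\E\psi(Y)\le N(\Psi).
\end{equation}
Therefore the maximum is attained and equals $N(\Psi)$.

\smallskip\emph{Step 3: contact sets.}
Let $J_0:=\{t\in J\colon\psi(0,t)=\Psi(t)\}$, and let $\Psi'$ be the right derivative of $\Psi$. For $t\in J_0$, the convex function
\[
x\mapsto\inf_y\big[\psi(x,y)-\Psi(t)-\Psi'(t)(y-t)\big]
\]
vanishes at $0$ and is less than $\infty$ near $0$. A subgradient $b_t$ of it at $0$ gives
\[
\ell_t(x,y):=\Psi(t)+\Psi'(t)(y-t)+\ip{b_t}x\le\psi(x,y)\quad\text{on }\R^{d+1}.
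\]
This inequality need only be tested on a countable dense subset of $D$. So, by (B), $b_t$ can be taken Borel in $t$. The set $C_t:=\{\psi=\ell_t\}$ is convex. By the strict convexity of $\Psi$,
\begin{equation}\label{eq:axis}
C_t\text{ meets the axis exactly at }(0,t).
\end{equation}
Write $x\sim t$ if $x\ne0$, $t\in J_0$ and $(x,\phi(x))\in C_t$. For a maximizer $M$, equality holds throughout \eqref{eq:chain}. Hence a.s.\ $M\in J_0$, and the nonnegative r.v.\ $\psi(Y)-\ell_M(Y)$ has conditional mean $0$ given $M$. That is, $X\sim M$ a.s.

\smallskip\emph{Step 4: $M$ is a function of $X$.}
We claim that
\begin{equation}\label{eq:mono}
x\sim t,\quad\la x\sim t',\quad\la>1\quad\Longrightarrow\quad t\le t'.
\end{equation}
Suppose that $t>t'$. The segment from $(0,t)$ to $(x,\phi(x))$ lies in $C_t$, and the one from $(0,t')$ to $(\la x,\phi(\la x))$ lies in $C_{t'}$. They are coplanar, and the first is higher over $0$. Over $x$ the second is higher, since its height there is $(1-1/\la)t'+\phi(\la x)/\la>\phi(x)$. So they cross at an interior point of the first segment. On that segment the affine function $\ell_t-\ell_{t'}=\psi-\ell_{t'}$ is nonnegative, and it vanishes at the crossing point. It thus vanishes at $(0,t)$, which contradicts \eqref{eq:axis} for $t'$.

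By \eqref{eq:mono}, each ray contains only countably many points $x$ related to more than one $t$. A Borel set that meets each ray in a countable set is Lebesgue-null. So, for a maximizer $M$, the conditional law of $M$ given $X$ is a.s.\ degenerate. Thus $M=\tau(X)$ a.s.\ for a Borel function $\tau$, and $x\sim\tau(x)$ for all $x$ in a Borel set $\Omega_1\subseteq\supp X$ of full measure. For the same reason, the functions $\tau$ of any two maximizers agree a.s. Statement (i) follows from \eqref{eq:mono}.

\smallskip\emph{Step 5: proof of (ii).}
For a.e.\ $t$, the conditional law $\rho_t$ of $Y$ given $M=t$ has mean $(0,t)$ and is carried by $C_t$. Let $P_t$ be the affine hull of $\supp\rho_t$. The mean of $\rho_t$ lies in the relative interior of the convex set $C_t\cap P_t$, whose affine hull is $P_t$. By \eqref{eq:axis}, $P_t$ contains no vertical line. So it lies in a hyperplane $y=t+\ip{c_t}x$, which proves (ii).

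\smallskip\emph{Step 6: proof of (iii).}
If $\mu_t$ is carried by a line through $0$, then it is a two-point law, by (ii) and Step~1. Let $J_1$ be the Borel set of those $t$ for which $\mu_t$ is carried by $\Omega_1\cap\{\tau=t\}$ but not by a line through $0$. For $t\in J_1$ we have $\dim C_t\ge2$. It remains to show that the Borel set
\[
Q:=\{x\in\Omega_1\colon\tau(x)\in J_1,\ \mu_{\tau(x)}(\{x\})>0\}
\]
has probability zero. Note that $Q\cap\{\tau=t\}$ is countable for each $t$.

Suppose that $\P(X\in Q)>0$. By Lusin's theorem and the existence of a density, there is a compact set $K\subseteq Q$ with $\mes K>0$ on which $\tau$ is continuous. Let $\tau_0:=\min_K\tau>0$ and
\[
A:=\Big\{\tfrac1\la\big(x,\phi(x)\big)+\big(1-\tfrac1\la\big)\big(0,\tau(x)\big)\colon x\in K,\ 2\le\la\le4\Big\}.
\]
This is a compact subset of $D$, since $(0,\tau(x))\in D$ and $(x,\phi(x))\in\supp\rho$. The section of $A$ over $z\in\R^d\setminus\{0\}$ is the image of the set $\{\la\in[2,4]\colon\la z\in K\}$ under
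\[
h(\la):=\phi(\la z)/\la+(1-1/\la)\,\tau(\la z).
\]
For $\la<\la'$ in that set, \eqref{eq:mono} gives $h(\la')-h(\la)\ge(\frac1\la-\frac1{\la'})\tau_0\ge(\la'-\la)\tau_0/16$. By Fubini's theorem,
\begin{equation}\label{eq:pos}
\mes A\ge\frac{\tau_0}{16}\,\mes K\int_2^4\la^{-d}\,\dd\la>0.
\end{equation}

Let $O\supset A$ be an open convex set with compact closure in $D$. Let $F$ be the supremum of the affine functions that support $\psi$ at points of $O$. It is a finite convex function on $\R^{d+1}$, equal to $\psi$ on $O$. Suppose that a point $z\in A$, generated by $x\in K$, belongs to $\Gamma_q$, in the notation of (E). With $t:=\tau(x)$ we have $z\in C_t$, so $\ell_t$ supports $F$ at $z$ and $q=(b_t,\Psi'(t))$. Since $\Psi'$ is strictly increasing, $q$ determines $t$. As $K\cap\{\tau=t\}$ is countable, $A\cap\Gamma_q$ is covered by countably many segments.

On the other hand, the convex set $\{F=\ell_t\}$ contains $C_t\cap O$ and so has dimension at least $2$. An affine function that supports $F$ at a relative interior point of this set supports $F$ on the whole set, in particular at $z$, and therefore equals $\ell_t$. So the relative interior lies in $\Gamma_q$, and $\dim\Gamma_q\ge2$. Now (E) gives $\mes A=0$, contrary to \eqref{eq:pos}.
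\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{prop:blocks} and Lemma~\ref{lem:S} give (I)$\Rightarrow$(III). Identity \eqref{eq:main} says that $\sS(X,U)$ is a disintegration, so (III)$\Rightarrow$(II). Finally, each law $p_s$ satisfies \eqref{eq:bal}, and both sides of \eqref{eq:bal} are integrals of nonnegative functions. Mixing over $s$ gives (II)$\Rightarrow$(I).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
Let $M=\tau(X)$ and $\mu_t$ be as in Proposition~\ref{prop:tau}. For a.e.\ $t$, the law $\mu_t$ is zero-mean and has a non-randomized disintegration. This is trivial if $\mu_t$ is a two-point law, and follows from Theorem~\ref{th:main} if $\mu_t$ is non-atomic. We have to choose these disintegrations measurably in $t$.

For a law $\pi$ on $\cS$, let $\Pi_\pi(\dd x,\dd s):=p_s(\dd x)\,\pi(\dd s)$. Fix a Borel injection $\iota\colon\cS\to[0,1]$. Let $(h_j)$ enumerate the finite rational linear combinations of indicators of dyadic cubes; they are dense in $L^1$ of every law on $\R^d$. Then $\Pi_\pi$ describes a non-randomized disintegration of $\mu_t$ if and only if
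\[
\int p_s\,\pi(\dd s)=\mu_t\quad\text{and}\quad\inf_j\int|\iota(s)-h_j(x)|\,\Pi_\pi(\dd x,\dd s)=0.
\]
These conditions are Borel in $(t,\pi)$. By (B), there is a Borel map $t\mapsto\pi_t$ that satisfies them for a.e.\ $t$.

Let $(X,S)$ have the conditional law $\Pi_{\pi_t}$ given $M=t$. Given $(M,S)$, the law of $X$ is $p_S$, so $S$ is a disintegration. Given $(X,M)$, the law of $S$ is degenerate. Since $M=\tau(X)$, the disintegration is non-randomized. By Proposition~\ref{prop:tau}(ii), for a.e.\ $t$ and $\pi_t$-a.e.\ $s$ we have $s\subset\Sigma(t,c_t)$, whence $\sum_{v\in s}p_s(v)\phi(v)=t$. Thus $\E(\phi(X)\,|\,S)=M$. Now \eqref{eq:opt} and its case of equality follow from Proposition~\ref{prop:tau}.

Let $d=1$. For a.e.\ $t$, the law $\mu_t$ is carried by two points $x_t<0<y_t$, and $S=\{x_M,y_M\}$. In particular, $M$ has no atoms, since $X$ has none. By Proposition~\ref{prop:tau}(i), the events $\{x_t\le X\le y_t\}$ and $\{M\le t\}$ then coincide a.s. So $\E X\ii{x_t\le X\le y_t}=0$; that is, $G(x_t)=G(y_t)$, with $G$ as in \eqref{eq:G}. The equation $G(r)=G(x)$ has only one solution $r$ of the sign opposite to that of $x$, except for countably many values of $G(x)$. Each value is taken by $G(X)$ with probability zero. Hence $S=\{X,\rr(X)\}$ a.s.
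\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
Given $S_1,\dots,S_n$, the $X_i$'s are independent with laws $p_{S_i}$, and $b:=V^{-1/2}a$ is fixed. The r.v.\ $\ip b{X_i}$ is then zero-mean and takes its values in an interval of length $w_i$, where $w_i^2\le2\sum_{v\in S_i}\ip b{v-\bar v_i}^2$. Hence
\[
\tfrac14\sum_iw_i^2\le\ip b{Vb}\le|a|^2.
\]
Hoeffding's inequality \cite{hoeff} bounds the conditional mean of $e^{\ip aT}$ by $\exp(\sum_iw_i^2/8)$, which gives the first claim. Replace $a$ by $\sqrt\la$ times an independent standard normal vector, with $0\le\la<1$. This yields $\E e^{\la|T|^2/2}\le(1-\la)^{-d/2}$, and the second claim follows by Markov's inequality with $\la=1-d/y$.

For the last claim, apply conditionally \cite[Corollary~2.2]{normal}. By that result, a sum of independent zero-mean r.v.'s with values in intervals of lengths $w_i$, where $\sum_iw_i^2\le4$, is at least $x$ with probability at most $5!\,(e/5)^5\,\P(Z\ge x)$.
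\end{proof}

\end{document}
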